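\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}
\newtheorem{pbm}[lma]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Bdd}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ptens}{\mathbin{\widehat{\otimes}}}
\newcommand{\ca}{$C^*$-algebra}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\dist}{dist}

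\title{Banach algebras whose representations extend to the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46H15, 47L10. Secondary: 46B26, 46B28, 46L05}

\begin{document}

\begin{abstract}
We prove that all representations of a Banach algebra $A$ extend to $A^{**}$ if and only if the inclusion of $A$ into its unitization extends to a homomorphism on $A^{**}$.
We also prove that all representations of $A$ have complemented essential space if and only if $A$ has a left unit, which answers a question of Gardella and Thiel.
For separable algebras, both properties are detected on separable spaces.
A single representation of a \ca{} on a space not containing $\ell^\infty$ extends if and only if its orbit maps are weakly compact.

The main tool is that every unital Banach algebra is a retract, via contractive homomorphisms, of the algebra of all operators on some Banach space.
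This space can be taken separable if the algebra is separable and does not contain $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

The bidual $A^{**}$ of a Banach algebra $A$ carries two Arens products, each of which makes it a Banach algebra containing $A$ as a subalgebra.
We fix one of them; everything below holds for either choice.
Given a representation $\varphi\colon A\to\Bdd(X)$ on a Banach space, an \emph{extension} of $\varphi$ is a representation of $A^{**}$ on the same space that agrees with $\varphi$ on $A$.

Gardella and Thiel asked when extensions exist; see \cite[Problem~1.1]{GT}.
Their main theorem, \cite[Theorem~A]{GT}, settles this for one particular candidate.
They show that the formula $\tilde\varphi(S)x=(\ev_x\circ\varphi)^{**}(S)$ defines an extension, called the canonical one, exactly when all the orbit maps $\ev_x\circ\varphi\colon a\mapsto\varphi(a)x$ are weakly compact.
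This leaves out many representations that do extend.
For instance, every representation of $\ell^1(\mathbb{Z})$ or of a von Neumann algebra has an extension, whereas the regular representation of a unital algebra has a canonical extension only if the algebra is reflexive.
In this paper we allow arbitrary extensions.

\begin{pbm}
\label{pbm:main}
For which Banach algebras does every representation extend to the bidual?
On which Banach spaces does the existence of some extension force the existence of the canonical one?
\end{pbm}

Our main result answers the first question, with no assumption on the algebra.
We write $A^+=A\oplus\CC1$ for the algebra obtained by adjoining a new unit to $A$, even when $A$ is unital.

\begin{thmx}
\label{thmx:ext}
For a Banach algebra $A$, the following are equivalent:
\begin{enumerate}
\item Every representation of $A$ extends to $A^{**}$.
\item There is a homomorphism $r\colon A^{**}\to A^+$ with $r(a)=a$ for all $a\in A$.
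\end{enumerate}
If $A$ is separable, then these are also equivalent to:
\begin{enumerate}
\item[(3)] Every representation of $A$ on a separable Banach space extends to $A^{**}$.
\end{enumerate}
\end{thmx}

The substance of the theorem is the necessity of~(2).
Extending the regular representation on $A^+$ and evaluating at $1$ gives a linear map $A^{**}\to A^+$, but there is no reason for this map to be multiplicative.

We answer the second question for \ca{s}.
On a class of spaces that includes all separable ones, the word `canonical' can be deleted from the theorem of Gardella and Thiel, and this class cannot be enlarged.
The proof is a short deduction from theorems of Pfitzner and Rosenthal.

\begin{thmx}
\label{thmx:single}
A Banach space $X$ contains no isomorphic copy of $\ell^\infty$ if and only if every representation of a \ca{} on $X$ that extends to the bidual has weakly compact orbit maps.
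\end{thmx}

We do not give an intrinsic criterion for a single representation on an arbitrary space.
We show instead that no criterion in terms of orbit maps exists (Example~\ref{exa:orbits}), and that the problem contains the extension problem for homomorphisms into all unital Banach algebras (Proposition~\ref{prp:transfer}).

The second topic of \cite{GT} is the \emph{essential space} $X_\varphi=\overline{\operatorname{span}}\,\varphi(A)X$.
It is shown there to be complemented whenever $A$ has a bounded left approximate identity and the orbit maps are weakly compact.
It is also complemented if $A$ has a left unit, and \cite[Question~3.3]{GT} asks whether every algebra without a left unit has a representation for which complementation fails.
For $\sigma$-unital \ca{s}, a positive answer is deduced in \cite[Paragraph~3.5]{GT} from a theorem of Taylor \cite{Tay}, by letting $A$ act on its multiplier algebra.
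That method does not cover all \ca{s}, and it produces nonseparable spaces.
We answer the question in general.

\begin{thmx}
\label{thmx:compl}
A Banach algebra has a left unit if and only if each of its representations has complemented essential space.
For a separable algebra, it suffices to consider representations on separable Banach spaces.
\end{thmx}

Theorems~\ref{thmx:ext} and~\ref{thmx:compl} rest on the existence of representations from which the algebra can be recovered multiplicatively.

\begin{thmx}
\label{thmx:retract}
For every unital Banach algebra $B$, there are a Banach space $X$ and unital, contractive homomorphisms
\[
B\xrightarrow{\ \pi\ }\Bdd(X)\xrightarrow{\ \rho\ }B
\]
with $\rho\circ\pi=\id_B$.
If $B$ is separable and contains no isomorphic copy of $c_0$, then $X$ can be chosen separable.
\end{thmx}

Many special algebras are known to be quotients of some $\Bdd(X)$; see, for example, Gowers and Maurey \cite{GM}.
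Most recent work concerns the more demanding case where the ideal is that of the compact operators.
Motakis \cite{Mot} obtained in this way the algebras $C(K)$ for compact metric $K$, and Liu and Shen \cite{LS} obtained triangular algebras whose radical is the dual of any given separable space.
On the other hand, Acuaviva and Acuaviva \cite{AA} found a unital Banach algebra that is not the Calkin algebra of any Banach space.
So the kernel of $\rho$ cannot in general be the compact operators.
We are not aware of an earlier result that realizes all unital Banach algebras as quotients of algebras $\Bdd(X)$.

Let us indicate where the ingredients of the proofs come from.
Encoding an algebra by a family of invariant subspaces is a device from module theory; see Brenner \cite{Bre} and Corner \cite{Cor}.
In Section~\ref{sec:retract}, the map $\rho$ is an operator-valued version of the Loy--Willis character on $\Bdd(C[0,\omega_1])$ from \cite{LW}, in the description by closed unbounded sets due to Kania, Koszmider and Laustsen \cite{KKL}.
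We force $\rho(T)$ to preserve the given subspaces by allowing functions to oscillate along each subspace at the points of its own stationary set.
The use of disjoint stationary sets to obtain rigidity is familiar from work of Shelah \cite{She}.
In Section~\ref{sec:sep}, we replace ordinals by a space of James type, in the spirit of \cite{BHO}, with rapidly growing weights as in \cite{GM}.
Theorems~\ref{thmx:ext} and~\ref{thmx:single} are proved in Section~\ref{sec:ext}, and Theorem~\ref{thmx:compl} in Section~\ref{sec:ess}.
In Section~\ref{sec:appl}, we specialize Theorem~\ref{thmx:ext} to \ca{s} and group algebras.

\subsection*{Conventions}
Scalars are complex.
Operators, homomorphisms and representations are bounded, but not necessarily unital or nondegenerate.
The unit of a unital Banach algebra has norm one, and $A^+$ has the norm $\|a+c1\|=\|a\|+|c|$.
We set $\NN=\{1,2,\ldots\}$, and $1_U$ is the indicator function of a set $U$.

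\section{Banach algebras as retracts of \texorpdfstring{$\Bdd(X)$}{L(X)}}
\label{sec:retract}

In this section, we fix a Banach space $E$ and a set $\cS$ of closed subspaces of $E$, and we put
\[
\Alg(\cS)=\big\{b\in\Bdd(E): b(F)\subseteq F\text{ for all }F\in\cS\big\}.
\]
Our aim is Theorem~\ref{prp:real}, which exhibits this algebra as a retract of some $\Bdd(X)$ in the following precise sense.

\begin{dfn}
\label{dfn:real}
A \emph{realization} of $(E,\cS)$ consists of a Banach space $X$ of $E$-valued functions on some set, with continuous point evaluations, and a contractive homomorphism $\rho\colon\Bdd(X)\to\Alg(\cS)$, such that:
\begin{enumerate}
\item[(R1)] For $b\in\Alg(\cS)$, the formula $\pi(b)f=b\circ f$ defines an operator on $X$ of norm at most $\|b\|$, and $\rho(\pi(b))=b$.
\item[(R2)] If $T\in\Bdd(X)$, and if all functions in $T(X)$ take values in a closed subspace $E_0\subseteq E$, then $\rho(T)(E)\subseteq E_0$.
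\end{enumerate}
\end{dfn}

Note that $\pi$ is then a unital, isometric representation.

\begin{pgr}
\label{pgr:sets}
Choose an infinite cardinal $\lambda\geq|E|,|\cS|$ with $\lambda^{\aleph_0}=\lambda$, and let $\theta$ be its successor cardinal.
Then $\theta$ is regular and $\theta>\omega_1$.
A \emph{club} is a closed, unbounded subset of $\theta=[0,\theta)$, and a set is \emph{stationary} if it meets every club.
We use the following standard facts; see \cite[Chapter~8]{Jec}.
\begin{itemize}
\item The intersection of two clubs is a club, and the limit points of an unbounded set form a club.
For every map $g\colon\theta\to\theta$, the ordinals $\delta$ such that $g(\beta)<\delta$ for all $\beta<\delta$ form a club.
\item (Fodor's lemma.) A map $\delta\mapsto\gamma_\delta<\delta$ on a stationary set is constant on a stationary subset.
\item The set $W$ of ordinals in $\theta$ of uncountable cofinality is stationary.
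The set of ordinals of cofinality $\omega$ contains $\theta$ pairwise disjoint stationary sets.
\end{itemize}
Fix pairwise disjoint stationary sets $W_F$, for $F\in\cS$, consisting of ordinals of cofinality $\omega$.
\end{pgr}

\begin{pgr}
\label{pgr:longX}
For $\alpha<\theta$, set $h_\alpha=1_{[0,\alpha]}$.
For a strictly increasing sequence $s=(\alpha_n)_{n\geq0}$ in $\theta$, let $h_s$ be the indicator function of $\bigcup_{n}(\alpha_{2n},\alpha_{2n+1}]$.
Let $X$ be the closed subspace of $\ell^\infty(\theta,E)$ spanned by the functions
\[
vh_\alpha\quad(v\in E,\ \alpha<\theta)
\qquad\text{and}\qquad
vh_s\quad(F\in\cS,\ v\in F,\ \sup s\in W_F),
\]
which we call the \emph{generators}.
The product $h_\beta h_s$ equals $h_s$ if $\sup s\leq\beta$, and otherwise it is a linear combination of functions $h_\alpha$ with $\alpha\leq\beta$.
Hence $P_\beta f=h_\beta f$ defines a contractive projection on $X$, whose range is the closed span of the generators supported in $[0,\beta]$.
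\end{pgr}

\begin{lma}
\label{prp:longX}
Let $f\in X$ and $\xi\in X^*$. Then:
\begin{enumerate}
\item We have $P_\beta f=f$ for all sufficiently large $\beta<\theta$.
\item For every $\delta\in W$, there is $\gamma<\delta$ such that $f$ is constant on $(\gamma,\delta]$.
\item For $F\in\cS$ and $\delta\in W_F$, the limit $\lim_{\beta\uparrow\delta}(f(\beta)+F)$ exists in $E/F$.
\item For every $\beta<\theta$, the space $P_\beta(X)$ has cardinality at most $\lambda$.
\item We have $\xi\circ P_\beta=\xi$ for all sufficiently large $\beta<\theta$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\delta$ be a limit ordinal.
Each $h_\alpha$ is constant on some interval $(\gamma,\delta]$.
So is $h_s$ if $\sup s\neq\delta$, because the terms of $s$ below $\delta$ then have an upper bound $\gamma<\delta$.
Thus the generators satisfy (2), and they clearly satisfy (1).
They also satisfy (3), since a generator $vh_s$ with $\sup s\in W_F$ takes values in $F$.
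Now $f$ lies in the closed span of countably many generators.
This gives (1) and (2), as $\theta$ and the elements of $W$ have uncountable cofinality.
Property (3) passes to uniform limits.

(4). At most $\lambda^{\aleph_0}=\lambda$ generators are supported in $[0,\beta]$, and their closed span again has cardinality at most $\lambda^{\aleph_0}$.

(5). If the equality holds for one $\beta$, then it holds for all larger ones.
Suppose that it never holds.
Then for every $\beta$ there is a norm-one function in $X$ that vanishes on $[0,\beta]$ and on which $\xi$ is strictly positive.
Using (1), we recursively find disjointly supported norm-one functions $f_j$, for $j<\omega_1$, with $\xi(f_j)>0$.
All finite sums of the numbers $\xi(f_j)$ are at most $\|\xi\|$, which is impossible for uncountably many positive numbers.
\end{proof}

\begin{lma}
\label{prp:club}
For every $T\in\Bdd(X)$, there is a unique $\rho(T)\in\Bdd(E)$ such that, for some club $C$, we have
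\begin{equation}
\label{eq:club}
(Tf)(\delta)=\rho(T)\big(f(\delta)\big)\qquad\text{for all }f\in X\text{ and }\delta\in C\cap W.
\end{equation}
\end{lma}
\begin{proof}
Uniqueness holds because $W$ meets the intersection of any two clubs, and $f(\delta)$ can be any vector in $E$.

Let $\beta<\theta$.
By part~(4) of Lemma~\ref{prp:longX}, there is a set of at most $\lambda$ functionals separating the points of $P_\beta(X)$.
Apply part~(5) to their compositions with $P_\beta T$, and apply part~(1) to the elements of $TP_\beta(X)$.
As $\theta$ is regular, we obtain $g(\beta)<\theta$ with
\[
P_\beta T=P_\beta TP_{g(\beta)}
\quad\text{and}\quad
TP_\beta=P_{g(\beta)}TP_\beta.
\]
Let $C_0$ be the club of ordinals $\delta$ with $g(\beta)<\delta$ for all $\beta<\delta$.

Let $\delta\in C_0\cap W$.
We claim that $f(\delta)=0$ implies $(Tf)(\delta)=0$.
By part~(2) of Lemma~\ref{prp:longX}, we have $f=P_\gamma f+f'$ for some $\gamma<\delta$ and some $f'\in X$ vanishing on $[0,\delta]$.
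Since $g(\gamma)<\delta$, the function $TP_\gamma f$ vanishes at $\delta$.
For $\beta<\delta$, we have $P_\beta Tf'=P_\beta TP_{g(\beta)}f'=0$.
So $Tf'$ vanishes on $[0,\delta)$, and hence at $\delta$, again by part~(2).
This proves the claim.

Define $T_\delta\in\Bdd(E)$ by $T_\delta v=(T(vh_\delta))(\delta)$.
Applying the claim to $f-f(\delta)h_\delta$, we get $(Tf)(\delta)=T_\delta(f(\delta))$ for all $f\in X$.
It remains to see that $T_\delta$ is independent of $\delta$ for large $\delta\in C_0\cap W$.

Fix $v\in E$.
For $\delta\in C_0\cap W$, choose $\gamma_\delta<\delta$ such that $T(vh_\delta)$ is constant on $(\gamma_\delta,\delta]$.
If $\delta'\in C_0\cap W$ lies in this interval, then
\[
T_{\delta'}v=(T(vh_\delta))(\delta')=T_\delta v.
\]
By Fodor's lemma, $\gamma_\delta$ takes one value $\gamma(v)$ for unboundedly many $\delta$.
Hence $T_\delta v$ is the same for all $\delta\in C_0\cap W$ above $\gamma(v)$.
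Since $|E|<\theta$, we have $\gamma=\sup_v\gamma(v)<\theta$, and we may take $C=C_0\cap(\gamma,\theta)$.
\end{proof}

\begin{thm}
\label{prp:real}
Every pair $(E,\cS)$ has a realization.
\end{thm}
\begin{proof}
Take $X$ from Paragraph~\ref{pgr:longX} and $\rho$ from Lemma~\ref{prp:club}.
By intersecting clubs, we see from \eqref{eq:club} that $\rho$ is linear and multiplicative.
The formula $\rho(T)v=(T(vh_\delta))(\delta)$, for $\delta\in C\cap W$, shows that $\rho$ is contractive and satisfies (R2).
Composition with $b\in\Alg(\cS)$ maps generators to generators, and (R1) follows.

It remains to show that $\rho(T)\in\Alg(\cS)$.
Let $F\in\cS$ and $v\in F$, and let $C$ be as in \eqref{eq:club}.
The stationary set $W_F$ contains a limit point $\delta$ of $C\cap W$.
As $\delta$ has cofinality $\omega$, it is the supremum of a strictly increasing sequence $s=(\alpha_n)_{n\geq0}$ in $C\cap W$.
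Then $f=vh_s$ belongs to $X$, and \eqref{eq:club} gives
\[
(Tf)(\alpha_{2n})=0\quad\text{and}\quad(Tf)(\alpha_{2n+1})=\rho(T)v
\]
for all $n$.
Part~(3) of Lemma~\ref{prp:longX}, applied to $Tf$, yields $\rho(T)v\in F$.
\end{proof}

\begin{pgr}
\label{pgr:graphs}
Given a unital Banach algebra $B$, choose a dense subset $D\subseteq B$ containing $0$ and $1$, and take $D$ countable if $B$ is separable.
Let $E_B=B\oplus B$ with the maximum norm.
Let $\cS_B$ consist of $0\oplus B$ and the graphs $G_d=\{(x,xd):x\in B\}$, for $d\in D$.

An operator preserving $0\oplus B$, $G_0$ and $G_1$ has the form $t\oplus t$ with $t\in\Bdd(B)$.
If it also preserves $G_d$, then $t(d)=t(1)d$.
Thus every element of $\Alg(\cS_B)$ has the form $(x,y)\mapsto(bx,by)$ for some $b\in B$.
Conversely, this map belongs to $\Alg(\cS_B)$ and has norm $\|b\|$.
We may therefore identify $\Alg(\cS_B)$ isometrically with $B$.
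\end{pgr}

Applying Theorem~\ref{prp:real} to $(E_B,\cS_B)$, we get the first part of Theorem~\ref{thmx:retract}.

\begin{cor}
\label{prp:retract}
For every unital Banach algebra $B$, there are a Banach space $X$ and unital, contractive homomorphisms $\pi\colon B\to\Bdd(X)$ and $\rho\colon\Bdd(X)\to B$ with $\rho\circ\pi=\id_B$.
\end{cor}

\section{Realizations on separable spaces}
\label{sec:sep}

We now assume that $E$ is separable and contains no isomorphic copy of $c_0$, and that $\cS$ is countable.
In Theorem~\ref{prp:realSep}, we show that $(E,\cS)$ has a separable realization.

The assumption on $c_0$ enters through the theorem of Bessaga and Pe{\l}czy\'nski \cite{BP}: a Banach space contains no copy of $c_0$ if and only if every series in it whose finite subsums are uniformly bounded converges.
In particular, this property passes to finite direct sums.

\begin{pgr}
A set $\{n_1<\dots<n_r\}\subseteq\NN$ is a \emph{spread} of $\{m_1<\dots<m_r\}$ if $m_j\leq n_j$ for all $j$.
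We call a family $\cH$ of finite subsets of $\NN$ \emph{regular} if it contains the singletons, is closed under taking subsets and spreads, and no infinite set has all of its finite subsets in $\cH$.
\end{pgr}

The next lemma is a form of the ordinal index argument of Bourgain \cite{Bou}.
We give a direct proof.

\begin{lma}
\label{prp:family}
There is a regular family $\cH$ such that, for every infinite set $M\subseteq\NN$ and every sequence $(z_n)_{n\in M}$ in $E$ with $\inf_n\|z_n\|>0$, we have
\[
\sup\Big\{\Big\|\sum_{n\in H}z_n\Big\|:H\in\cH,\ H\subseteq M\Big\}=\infty.
\]
\end{lma}
\begin{proof}
Call a finite or infinite sequence in $E$ \emph{$K$-flat} if its terms have norm at least $1$ and its finite subsums have norm at most $K$.
By the Bessaga--Pe{\l}czy\'nski theorem, no infinite sequence is $K$-flat.

Let $(d_i)_{i\in\NN}$ be dense in $E$.
Let $\cH$ consist of the empty set and all sets $\{n_0<\dots<n_r\}$, with $r\geq0$, for which there is an $n_0$-flat sequence $(x_1,\ldots,x_r)$ with $x_j\in\{d_1,\ldots,d_{n_j}\}$ for each $j$.
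This family contains the singletons and is closed under subsets and spreads.
If all initial segments of an infinite set $\{n_0<n_1<\cdots\}$ were in $\cH$, then K\"onig's lemma would give an infinite $n_0$-flat sequence.
So $\cH$ is regular.

Suppose that the supremum in the statement is finite.
After rescaling, we may assume that $\|z_n\|\geq2$ for all $n$.
Let $K$ be the supremum, and choose $n_0\in M$ with $n_0\geq K+1$.
Recursively, choose a term $x_j$ of $(d_i)_i$ with $\|x_j-z_{n_{j-1}}\|\leq2^{-j}$, and then $n_j\in M$ with $n_j>n_{j-1}$ and $x_j\in\{d_1,\ldots,d_{n_j}\}$.
If $\{n_0,\ldots,n_{r-1}\}\in\cH$, then $(x_1,\ldots,x_r)$ is $n_0$-flat, and so $\{n_0,\ldots,n_r\}\in\cH$.
By induction, all these sets are in $\cH$, contradicting regularity.
\end{proof}

\begin{pgr}
\label{pgr:size}
Fix $\cH$ as in Lemma~\ref{prp:family}.
Let $\cM$ be the set of finitely supported positive measures $\mu$ on $\NN$ with $\mu(H)\leq1$ for all $H\in\cH$.
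For $N\subseteq\NN$, set $\sigma(N)=\sup_{\mu\in\cM}\mu(N)$.
Then:
\begin{enumerate}
\item[(S1)] $\sigma$ is monotone and subadditive, and $\sigma(H)\leq1$ for $H\in\cH$.
\item[(S2)] If $N'$ is a spread of a finite set $N$, then $\sigma(N')\leq\sigma(N)$.
\item[(S3)] If $N$ is infinite, then $\sigma(N)=\infty$.
\end{enumerate}
Property (S1) is clear.
For (S2), let $\tau\colon N\to N'$ be the increasing bijection and let $\mu\in\cM$.
Then $H\mapsto\mu(\tau(H\cap N))$ belongs to $\cM$ and assigns mass $\mu(N')$ to $N$.

For (S3) we use Pt\'ak's lemma \cite{Pta}, which says the following about a family $\cH$ of finite sets that is closed under subsets.
If no infinite subset of $N$ has all its finite subsets in $\cH$, then for each $\varepsilon>0$ there is a finitely supported probability measure $\mu$ on $N$ with $\mu(H)\leq\varepsilon$ for all $H\in\cH$.
In our situation, $\mu/\varepsilon\in\cM$, and so $\sigma(N)\geq1/\varepsilon$.

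By restricting and rescaling, we see that whenever $0<t<\sigma(N)$, some $\mu\in\cM$ is supported in $N$ and has total mass $t$.
\end{pgr}

\begin{pgr}
\label{pgr:sepX}
Let $(F_k)_{k\in\NN}$ be a list of the members of $\cS\cup\{\{0\}\}$ in which each occurs infinitely often, and put $q_k(v)=\dist(v,F_k)$.
Set $w_1=2$ and $w_{k+1}=4w_k^2$, and note that $\sum_kw_k^{-2}\leq1$.
For $f\colon\NN\to E$, define
\[
V_k(f)=\sup\sum_{j=1}^r\mu(\{n_j\})\,q_k\big(f(n_j)-f(m_j)\big).
\]
The supremum runs over all $m_1<n_1<\dots<m_r<n_r$ and all $\mu\in\cM$ with $\mu(\NN)\leq w_k^2$.
In particular, $V_k(f)\leq2w_k^2\|f\|_\infty$.
Set
\[
\|f\|=\max\Big\{\|f\|_\infty,\ \Big(\sum_{k=1}^\infty\frac{V_k(f)^2}{w_k^2}\Big)^{1/2}\Big\},
\]
and let $Y$ be the space of functions with $\|f\|<\infty$.
This norm dominates the supremum norm and is lower semicontinuous for pointwise convergence, so $Y$ is complete.

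For a finite set $U\subseteq\NN$, put $\partial U=\{c\in\NN:1_U(c)\neq1_U(c+1)\}$.
If $1_U(m_j)\neq1_U(n_j)$, then $[m_j,n_j)$ meets $\partial U$.
The corresponding numbers $n_j$ therefore form a spread of a subset of $\partial U$.
For $v\in E$, it follows from (S1) and (S2) that
\begin{equation}
\label{eq:upper}
V_k(v1_U)\leq q_k(v)\min\{w_k^2,\sigma(\partial U)\},
\qquad
\|v1_U\|\leq\|v\|\max\{1,\sigma(\partial U)\}.
\end{equation}
In particular, with $h_n=1_{\{1,\ldots,n\}}$, we have $\|vh_n\|=\|v\|$.
Let $X$ be the closed span in $Y$ of the functions $vh_n$, for $v\in E$ and $n\in\NN$.
Then $X$ is separable, contains all finitely supported functions, and is contained in $c_0(\NN,E)$.
\end{pgr}

\begin{lma}
\label{prp:sepX}
The spaces $X$ and $Y$ have the following properties:
\begin{enumerate}
\item For every $f\in Y$, the limit $\lim_mf(m)$ exists in $E$.
\item If $f\in Y$ and $\lim_mf(m)=0$, then $f\in X$.
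\item A bounded sequence in $X$ that converges pointwise to zero is weakly null.
\item For every operator $R\colon X\to E$ and every $v\in E$, the sequence $(R(vh_n))_n$ converges in norm.
\end{enumerate}
\end{lma}
\begin{proof}
(1). Otherwise there are $\varepsilon>0$ and $m_1<n_1<m_2<\cdots$ with $\|f(n_j)-f(m_j)\|\geq\varepsilon$ for all $j$.
If $F_k=\{0\}$, then (S3) gives $V_k(f)\geq\varepsilon w_k^2$.
Hence $\|f\|\geq\varepsilon w_k$ for infinitely many $k$, a contradiction.

(2). Put $f_n=f-h_nf$.
Then $\|f_n\|_\infty\to0$, and so $V_k(f_n)\to0$ for each $k$.
In a sum defining $V_k(f_n)$, at most one index $j$ satisfies $m_j\leq n<n_j$, and its weight is at most $1$.
Thus $V_k(f_n)\leq V_k(f)+\|f\|_\infty$.
By dominated convergence, $\|f_n\|\to0$.

(3). Let $Z_k$ be $c_0(\NN,E)$ with the equivalent norm $(V_k(f)+\|f\|_\infty)/w_k$.
The map $f\mapsto(f,f,\ldots)$ is an isomorphic embedding of $X$ into the $\ell^2$-sum of the spaces $Z_k$.
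The given sequence is weakly null in each $Z_k$, because $c_0(\NN,E)^*=\ell^1(\NN,E^*)$.
Being bounded, it is weakly null in the $\ell^2$-sum.

(4). Otherwise there are $a_1<b_1<a_2<\cdots$ such that the vectors $z_{a_l}=R(vh_{b_l}-vh_{a_l})$ are bounded away from zero.
Let $H\in\cH$ be a subset of $\{a_1,a_2,\ldots\}$, and put $U=\bigcup_{a_l\in H}(a_l,b_l]$.
Then $\partial U$ is the union of $H$ and a spread of $H$, so $\sigma(\partial U)\leq2$.
By \eqref{eq:upper},
\[
\Big\|\sum_{n\in H}z_n\Big\|=\|R(v1_U)\|\leq2\|R\|\|v\|.
\]
This contradicts Lemma~\ref{prp:family}.
\end{proof}

\begin{thm}
\label{prp:realSep}
If $E$ is separable and contains no isomorphic copy of $c_0$, and if $\cS$ is countable, then $(E,\cS)$ has a realization on a separable space.
\end{thm}
\begin{proof}
Take $X$ from Paragraph~\ref{pgr:sepX}.
Let $T\in\Bdd(X)$ and $v\in E$.
By part~(4) of Lemma~\ref{prp:sepX}, the functions $T(vh_n)$ converge pointwise to a function $g_{T,v}$.
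By lower semicontinuity, $g_{T,v}\in Y$ and $\|g_{T,v}\|\leq\|T\|\|v\|$.
Using part~(1), we define
\[
\rho(T)v=\lim_{m}g_{T,v}(m)=\lim_m\lim_n\,(T(vh_n))(m).
\]
Then $\rho\colon\Bdd(X)\to\Bdd(E)$ is linear and contractive, and it satisfies (R2).
For $b\in\Alg(\cS)$, we have $q_k(bv)\leq\|b\|q_k(v)$ and $b\circ(vh_n)=(bv)h_n$, which gives (R1).

We claim that $\rho$ is multiplicative.
Let $S,T\in\Bdd(X)$ and $v\in E$, and put $u=\rho(T)v$.
The functions $x_n=T(vh_n)-uh_n$ are bounded in $X$ and converge pointwise to $x=g_{T,v}-u$.
Thus $x\in Y$ and $\lim_mx(m)=0$.
By parts~(2) and~(3) of Lemma~\ref{prp:sepX}, we have $x\in X$ and $x_n\to x$ weakly.
Applying $S$ and evaluating at $m$, we obtain
\[
g_{ST,v}(m)-g_{S,u}(m)=\lim_n\,(Sx_n)(m)=(Sx)(m).
\]
The right-hand side tends to zero as $m\to\infty$, so $\rho(ST)v=\rho(S)u$.
This proves the claim.

It remains to show that $\rho(T)\in\Alg(\cS)$.
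Let $F\in\cS$, let $v\in F$ have norm one, and write $g=g_{T,v}$ and $u=\rho(T)v$.
Let $\varepsilon>0$.
Recursively choose $c_1<c_2<\cdots$ such that $\|g(c_j)-u\|\leq\varepsilon$ for all $j$, and such that
\[
\|(T(vh_{c_i}))(c_j)\|\leq2^{-j}\varepsilon
\quad\text{and}\quad
\|(T(vh_{c_j}))(c_i)-g(c_i)\|\leq2^{-j}\varepsilon
\]
for $i<j$.
Then
\begin{equation}
\label{eq:approx}
\big\|(T(vh_{c_j}))(c_i)-h_{c_j}(c_i)g(c_i)\big\|\leq2^{-j}\varepsilon\qquad\text{whenever }i\neq j.
\end{equation}
Set $(m_l,a_l,n_l,b_l)=(c_{4l-3},c_{4l-2},c_{4l-1},c_{4l})$ for $l\in\NN$.

Fix $k\geq2$ with $F_k=F$.
By (S3), there is a least $r$ such that $N=\{n_1,\ldots,n_r\}$ satisfies $\sigma(N)>w_k^2$.
By (S1), we have $\sigma(N)\leq w_k^2+1$.
Put
\[
U=\bigcup_{l=1}^r(a_l,b_l]
\quad\text{and}\quad
f=v1_U=\sum_{l=1}^r(vh_{b_l}-vh_{a_l}).
\]
Summing \eqref{eq:approx} over the even indices $j\leq4r$, we get $\|(Tf)(m_l)\|\leq\varepsilon$ and $\|(Tf)(n_l)-u\|\leq2\varepsilon$ for $l\leq r$.
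Using a measure in $\cM$ of mass $w_k^2$ supported in $N$, we deduce that
\[
\|Tf\|\geq V_k(Tf)/w_k\geq w_k\big(\dist(u,F)-3\varepsilon\big).
\]

On the other hand, $\{b_1,\ldots,b_r\}$ is a spread of $N$, and $\{a_2,\ldots,a_r\}$ is a spread of $N\setminus\{n_r\}$.
Hence
\[
\sigma(\partial U)\leq2\sigma(N)+1\leq2w_k^2+3\leq w_{k+1}.
\]
By \eqref{eq:upper}, we have $V_j(f)\leq w_j^2$ for $j<k$ and $V_j(f)\leq w_{k+1}$ for $j>k$, while $V_k(f)=0$ because $v\in F_k$.
Therefore
\[
\|f\|\leq\sum_{j<k}w_j+\sum_{j>k}\frac{w_{k+1}}{w_j}\leq2w_{k-1}+2.
\]
The two estimates together give
\[
\dist(u,F)\leq3\varepsilon+\|T\|\,\frac{2w_{k-1}+2}{4w_{k-1}^2}.
\]
Since $k$ can be arbitrarily large and $\varepsilon$ is arbitrary, we conclude that $u\in F$.
\end{proof}

Applying this to the pair from Paragraph~\ref{pgr:graphs} completes the proof of Theorem~\ref{thmx:retract}.

\begin{cor}
\label{prp:retractSep}
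If $B$ is separable and contains no isomorphic copy of $c_0$, then the space $X$ in Corollary~\ref{prp:retract} can be chosen separable.
\end{cor}

The assumption on $c_0$ will cause no loss in Theorems~\ref{thmx:ext} and~\ref{thmx:compl}, but we do not know whether it is needed here.

\begin{qst}
Does Corollary~\ref{prp:retractSep} hold for all separable unital Banach algebras?
\end{qst}

\section{Arbitrary extensions to the bidual}
\label{sec:ext}

We now turn to Problem~\ref{pbm:main}.
The first step is to observe that extending representations is exactly as hard as extending homomorphisms.

\begin{prp}
\label{prp:transfer}
Let $B$ be a unital Banach algebra, let $\pi$ and $\rho$ be as in Corollary~\ref{prp:retract}, and let $\eta\colon A\to B$ be a homomorphism from a Banach algebra $A$.
Then the representation $\pi\circ\eta$ has an extension of norm at most $K$ if and only if $\eta$ extends to a homomorphism $A^{**}\to B$ of norm at most $K$.
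\end{prp}
\begin{proof}
If $\psi$ extends $\pi\circ\eta$, then $\rho\circ\psi$ extends $\eta$.
If $\tilde\eta$ extends $\eta$, then $\pi\circ\tilde\eta$ extends $\pi\circ\eta$.
Both $\pi$ and $\rho$ are contractive.
\end{proof}

By a theorem of Rosenthal \cite{Ros}, an operator defined on $\ell^\infty$ that is not weakly compact is bounded below on a subspace isomorphic to $\ell^\infty$.
This restricts the orbit maps of a representation that extends.

\begin{lma}
\label{prp:noc0}
Let $X$ be a Banach space containing no isomorphic copy of $\ell^\infty$, and let $\varphi\colon A\to\Bdd(X)$ be a representation that extends to $A^{**}$.
Then no orbit map of $\varphi$ is bounded below on a subspace isomorphic to $c_0$.
\end{lma}
\begin{proof}
Let $\psi$ be an extension, let $x\in X$, and let $j\colon c_0\to A$ be an operator.
By Rosenthal's theorem, $\ev_x\circ\psi\circ j^{**}\colon\ell^\infty\to X$ is weakly compact.
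Its restriction to $c_0$ is $\ev_x\circ\varphi\circ j$, which is thus weakly compact and not bounded below.
\end{proof}

The following is Theorem~\ref{thmx:ext}, together with its contractive version.

\begin{thm}
\label{prp:ext}
For a Banach algebra $A$, the following are equivalent:
\begin{enumerate}
\item Every representation of $A$ extends to $A^{**}$.
\item There is a homomorphism $r\colon A^{**}\to A^+$ with $r(a)=a$ for all $a\in A$.
\end{enumerate}
If $A$ is separable, then these are also equivalent to:
\begin{enumerate}
\item[(3)] Every representation of $A$ on a separable Banach space extends to $A^{**}$.
\end{enumerate}
The equivalences remain true if the representations, their extensions and the map $r$ are all required to be contractive.
\end{thm}
\begin{proof}
Assume (2), and let $\varphi\colon A\to\Bdd(X)$ be a representation.
Its unital extension $\varphi^+\colon A^+\to\Bdd(X)$ has norm at most $\max\{1,\|\varphi\|\}$, and $\varphi^+\circ r$ extends $\varphi$.
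This gives (1) and (3).

That (1) implies (2) follows from Proposition~\ref{prp:transfer}, applied to the inclusion of $A$ into $B=A^+$.

Finally, assume that $A$ is separable and satisfies (3).
Then the left regular representation on the separable space $A^+$ extends.
Its orbit map at $1$ is the inclusion $A\to A^+$.
By Lemma~\ref{prp:noc0}, $A$ contains no copy of $c_0$, and hence neither does $A^+$.
By Corollary~\ref{prp:retractSep}, we may apply Proposition~\ref{prp:transfer} to $B=A^+$ with a separable space $X$, and (2) follows.

The same arguments prove the contractive version.
\end{proof}

A Banach space has Pe{\l}czy\'nski's property (V) if every operator defined on it is either weakly compact or bounded below on a subspace isomorphic to $c_0$.
All \ca{s} have this property, by Pfitzner \cite{Pfi}.
The next result therefore contains Theorem~\ref{thmx:single}.

\begin{thm}
\label{prp:single}
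For a Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ contains no isomorphic copy of $\ell^\infty$.
\item For every Banach algebra $A$ with property (V), a representation of $A$ on $X$ extends to $A^{**}$ if and only if its orbit maps are weakly compact.
\item The equivalence in (2) holds for $A=c_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1).
If a representation of $A$ extends, then its orbit maps are weakly compact by Lemma~\ref{prp:noc0} and property~(V).
The converse is \cite[Theorem~A]{GT}.
So (1) implies (2), which implies (3).

If (1) fails, then $X\cong\ell^\infty\oplus X'$ for some $X'$, since $\ell^\infty$ is injective.
Let $c_0^{**}=\ell^\infty$ act by multiplication on the first summand and by zero on the second.
The restriction of this representation to $c_0$ extends, but its orbit map at $(1,0)$ is an isomorphic embedding of $c_0$.
So (3) fails.
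\end{proof}

In the presence of $\ell^\infty$, weak compactness cannot be replaced by any other condition on the orbit maps.

\begin{exa}
\label{exa:orbits}
Let $c_0$ act by pointwise multiplication on $X_1=\ell^\infty(\NN,\ell^\infty)$ and on $X_2=c\oplus_\infty X_1$, where $c$ is the space of convergent sequences.
Each of these representations $\varphi_1,\varphi_2$ is isometrically equivalent to a subrepresentation of the other.
Hence they have the same orbit maps, up to isometries between the ranges.

Clearly $\varphi_1$ extends to $\ell^\infty$.
If $\psi$ were an extension of $\varphi_2$, then $\varphi_2(a)\psi(S)=\varphi_2(aS)$ for all $a\in c_0$ and $S\in\ell^\infty$.
This forces $\psi(S)$ to be pointwise multiplication by $S$, which does not preserve $c$ unless $S\in c$.
So $\varphi_2$ does not extend.
\end{exa}

\begin{rmk}
The counterpart of Theorem~\ref{prp:ext} in which the space is fixed and the algebra varies is already known: all representations on $X$ extend if and only if $X$ is reflexive.
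One direction follows from \cite[Theorem~A]{GT}.
For the other, an extension of the identity representation is a multiplicative projection $\Bdd(X)^{**}\to\Bdd(X)$, and by \cite[Corollary~D]{GT2} this exists only for reflexive $X$.
\end{rmk}

\section{Essential spaces and left units}
\label{sec:ess}

This section contains the proof of Theorem~\ref{thmx:compl}.
The general case is a direct application of Theorem~\ref{prp:real}.
The separable case needs a different construction, since the algebra may contain $c_0$.
There we use the failure of an approximation property to obstruct a linear lifting, an idea known from the study of the separable lifting property; see Johnson and Oikhberg \cite{JO}.

For a Banach algebra $A$, let $\chi\colon A^+\to\CC$ be the character with kernel $A$.
For $b\in A^+$, let $L_b\in\Bdd(A)$ be left multiplication by $b$.

\begin{lma}
\label{prp:noUnit}
If $A$ has no left unit, then $|\chi(b)|\leq\|L_b\|$ for all $b\in A^+$.
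\end{lma}
\begin{proof}
Otherwise $\|L_{1-e}\|<1$ for some $e\in A$, and then $L_e$ is invertible on $A$.
Choose $u\in A$ with $eu=e$.
For $a\in A$, we have $e(ua-a)=0$ and hence $ua=a$.
So $u$ is a left unit.
\end{proof}

\begin{pgr}
\label{pgr:CAP}
A Banach space has the \emph{compact approximation property} if its identity is a limit of compact operators, uniformly on compact sets.
Szankowski \cite{Sza} showed that for $1\leq p<2$, some closed subspace of $\ell^p$ fails this property; see also \cite[Theorem~1.g.4]{LT}.
We fix such a subspace $Z$ for some $p\in(1,2)$, and a quotient map $q\colon\ell^1\to Z$.
Since $Z$ is reflexive, Schur's theorem implies that every operator $Z\to\ell^1$ is compact.
\end{pgr}

\begin{prp}
\label{prp:essSep}
Every separable Banach algebra $A$ without a left unit has a contractive representation on a separable space whose essential space is not complemented.
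\end{prp}
\begin{proof}
Let $(a_k)_{k\in\NN}$ be dense in the unit ball of $A$, and let $R_k\in\Bdd(A^+)$ be right multiplication by $a_k$.
Writing $\ptens$ for the projective tensor product, let $X$ be the closed subspace of
\[
(A^+\ptens Z)\oplus_1\ell^1(\NN,A^+\ptens\ell^1)
\]
consisting of the elements $(f,(g_k)_k)$ with
\begin{equation}
\label{eq:pullback}
(\id\otimes q)(g_k)=2^{-k}(R_k\otimes\id)(f)\qquad\text{for all }k\in\NN.
\end{equation}
Left multiplication on the first tensor factors preserves \eqref{eq:pullback}, and so it defines a contractive representation $\varphi$ of $A$ on the separable space $X$.

Define $J\colon\ell^1\to X$ and $Q\colon X\to Z$ by
\[
J(y)=\big(1\otimes q(y),(2^{-k}a_k\otimes y)_k\big)
\quad\text{and}\quad
Q(f,(g_k)_k)=(\chi\otimes\id)(f).
\]
Then $QJ=q$, and $Q$ vanishes on $X_\varphi$.
Given $y\in\ker q$, the element $x_k$ whose only nonzero entry is $g_k=1\otimes y$ belongs to $X$, and $J(y)=\sum_k2^{-k}\varphi(a_k)x_k$.
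Thus $J(\ker q)\subseteq X_\varphi$.

Suppose that $P$ is a projection of $X$ onto $X_\varphi$.
Then $(\id-P)J$ vanishes on $\ker q$, so it equals $s\circ q$ for an operator $s\colon Z\to X$.
From $Qsq=QJ=q$ we get $Qs=\id_Z$.
Write $s(z)=(s_0(z),(s_k(z))_k)$.
For $\eta\in(A^+)^*$, set
\[
T_\eta=(\eta\otimes\id)\circ s_0\in\Bdd(Z).
\]
Then $\|T_\eta\|\leq\|s\|\|\eta\|$ and $T_\chi=\id_Z$.

For $\omega\in(A^+)^*$ and $a\in A$, define $\omega_a\in(A^+)^*$ by $\omega_a(b)=\omega(ba)$.
By \eqref{eq:pullback},
\[
T_{\omega_{a_k}}=2^k\,q\circ(\omega\otimes\id)\circ s_k.
\]
This operator factors through $\ell^1$, so it is compact.
By continuity, $T_{\omega_a}$ is compact whenever $\|a\|\leq1$.
Hence $T_\eta$ is compact for every $\eta$ in the convex hull $K$ of $\{\omega_a:\|\omega\|\leq1,\ \|a\|\leq1\}$.

The set $K$ is bounded and absolutely convex, and Lemma~\ref{prp:noUnit} gives
\[
|\chi(b)|\leq\|L_b\|=\sup_{\eta\in K}|\eta(b)|
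\]
for all $b\in A^+$.
By the bipolar theorem, some net $(\eta_i)_i$ in $K$ converges weak$^*$ to $\chi$.
The uniformly bounded maps $\eta_i\otimes\id$ converge to $\chi\otimes\id$ in norm at each elementary tensor, and hence at each element of $A^+\ptens Z$.
So $(T_{\eta_i})_i$ is a bounded net of compact operators that converges to $\id_Z$ pointwise, and therefore uniformly on compact sets.
This contradicts the choice of $Z$.
\end{proof}

\begin{thm}
\label{prp:ess}
For a Banach algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ has a left unit.
\item Every representation of $A$ has complemented essential space.
\end{enumerate}
If $A$ is separable, then these are also equivalent to:
\begin{enumerate}
\item[(3)] Every representation of $A$ on a separable Banach space has complemented essential space.
\end{enumerate}
\end{thm}
\begin{proof}
If $e$ is a left unit, then $\varphi(e)$ is a projection onto $X_\varphi$.
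So (1) implies (2) and (3).
For separable $A$, Proposition~\ref{prp:essSep} shows that (3) implies (1).

Assume (2).
Put $B=A^+$, let $(X,\rho)$ be a realization of $(E_B,\cS_B)$, and let $\varphi$ be the restriction of $\pi$ to $A$.
Choose a projection $P$ onto $X_\varphi$, and set $e=\rho(P)\in A^+$.
All functions in $X_\varphi$ take values in $A\oplus A$.
By (R2), left multiplication by $e$ maps $A^+\oplus A^+$ into $A\oplus A$, and so $e\in A$.
For $a\in A$, we have $P\pi(a)=\pi(a)$, and applying $\rho$ gives $ea=a$.
\end{proof}

\begin{rmk}
For nonseparable $A$, the spaces used in Theorems~\ref{prp:ext} and~\ref{prp:ess} have larger density character than $A$.
We have not determined whether this can be avoided.
\end{rmk}

\section{\texorpdfstring{$C^*$}{C*}-algebras and group algebras}
\label{sec:appl}

We close by making the criterion of Theorem~\ref{prp:ext} explicit for two classes of algebras.
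For a \ca{} $A$, both Arens products make $A^{**}$ the enveloping von Neumann algebra, and we give $A^+$ its equivalent $C^*$-norm.

\begin{cor}
\label{prp:Calg}
All representations of a \ca{} $A$ on Banach spaces extend to $A^{**}$ if and only if there are a von Neumann algebra $M$ and unital $*$-homomorphisms $A^+\to M\to A^+$ whose composition is the identity.
For $A=C_0(\Omega)$, this holds if and only if the one-point compactification $\Omega^+$ is extremally disconnected.
\end{cor}
\begin{proof}
Let $r$ be as in Theorem~\ref{prp:ext}.
Its unital extension $r^+$ maps the von Neumann algebra $M=(A^{**})^+$ to $A^+$ and is the identity on $A^+$.
The kernel of $r^+$ is a closed ideal, hence self-adjoint, and $M=A^++\ker r^+$.
So $r^+$ preserves adjoints.
Conversely, every $*$-homomorphism from $A$ to a von Neumann algebra $M$ extends to $A^{**}$, and composing with $M\to A^+$ gives the required map $r$.

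Now let $A=C_0(\Omega)$, so that $A^+=C(\Omega^+)$.
Then $(A^{**})^+=C(L)$ for an extremally disconnected compact space $L$.
By the above, $r$ exists if and only if the natural surjection $L\to\Omega^+$ has a continuous section.
By Gleason's theorem \cite{Gle}, the extremally disconnected compact Hausdorff spaces are exactly the projective ones.
As retracts of projective spaces are projective, the section exists if and only if $\Omega^+$ is extremally disconnected.
\end{proof}

\begin{exa}
The unitization cannot be omitted from Theorem~\ref{thmx:ext}.
Let $p\in\beta\NN\setminus\NN$, and let $A=C_0(\beta\NN\setminus\{p\})$.
Then $A^+\cong\ell^\infty$, so all representations of $A$ extend.
However, no homomorphism maps $A^{**}$ onto $A$, because $A^{**}$ is unital and $A$ is not.
\end{exa}

\begin{cor}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is discrete.
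\item Every representation of $L^1(G)$ extends to $L^1(G)^{**}$.
\item Every representation of $L^1(G)$ has complemented essential space.
\end{enumerate}
If $G$ is second countable, it suffices to consider separable spaces in (2) and (3).
\end{cor}
\begin{proof}
The algebra $L^1(G)$ has a two-sided bounded approximate identity $(e_i)_i$, so a left unit is a unit.
A unit exists exactly when $G$ is discrete.
Hence (1) and (3) are equivalent by Theorem~\ref{prp:ess}.

If $G$ is discrete, then convolution on $\ell^1(G)=c_0(G)^*$ is separately weak$^*$ continuous.
The natural projection $\ell^1(G)^{**}\to\ell^1(G)$ is therefore multiplicative for both Arens products, and (2) follows from Theorem~\ref{prp:ext}.

Conversely, let $r$ be as in Theorem~\ref{prp:ext}, and suppose that $G$ is not discrete.
Choose $g\in G\setminus\{1\}$, and let $S\in L^1(G)^{**}$ be a weak$^*$ cluster point of $(\delta_g*e_i)_i$.
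For $a\in L^1(G)$, we have $Sa=\delta_g*a$, and thus $r(S)a=\delta_g*a$.
Writing $r(S)=f+c1$, we deduce that $f+c\delta_1=\delta_g$ as measures.
This is impossible, since $f$ has no atoms.

The last statement holds because $L^1(G)$ is separable for second countable $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA}
A.~Acuaviva and P.~Acuaviva, \emph{Mathematical discovery in the wild: AI-guided proofs in Banach space theory}, preprint, 2026, arXiv:2607.17388.

\bibitem{BHO}
S.~F. Bellenot, R.~Haydon, and E.~Odell, \emph{Quasi-reflexive and tree spaces constructed in the spirit of R.~C. James}, Contemp. Math. \textbf{85} (1989), 19--43.

\bibitem{BP}
C.~Bessaga and A.~Pe{\l}czy\'nski, \emph{On bases and unconditional convergence of series in Banach spaces}, Studia Math. \textbf{17} (1958), 151--164.

\bibitem{Bou}
J.~Bourgain, \emph{On separable Banach spaces, universal for all separable reflexive spaces}, Proc. Amer. Math. Soc. \textbf{79} (1980), 241--246.

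\bibitem{Bre}
S.~Brenner, \emph{Endomorphism algebras of vector spaces with distinguished sets of subspaces}, J. Algebra \textbf{6} (1967), 100--114.

\bibitem{Cor}
A.~L.~S. Corner, \emph{Endomorphism algebras of large modules with distinguished submodules}, J. Algebra \textbf{11} (1969), 155--185.

\bibitem{GT}
E.~Gardella and H.~Thiel, \emph{Extending representations of Banach algebras to their biduals}, Math. Z. \textbf{294} (2020), 1341--1354. Numbering refers to arXiv:1703.00882.

\bibitem{GT2}
E.~Gardella and H.~Thiel, \emph{Preduals and complementation of spaces of bounded linear operators}, arXiv:1609.05326.

\bibitem{Gle}
A.~M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem{GM}
W.~T. Gowers and B.~Maurey, \emph{Banach spaces with small spaces of operators}, Math. Ann. \textbf{307} (1997), 543--568.

\bibitem{Jec}
T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

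\bibitem{JO}
W.~B. Johnson and T.~Oikhberg, \emph{Separable lifting property and extensions of local reflexivity}, Illinois J. Math. \textbf{45} (2001), 123--137.

\bibitem{KKL}
T.~Kania, P.~Koszmider, and N.~J. Laustsen, \emph{A weak$^*$-topological dichotomy with applications in operator theory}, Trans. London Math. Soc. \textbf{1} (2014), 1--28.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{LS}
R.~Liu and J.~Shen, \emph{Duals of separable Banach spaces as Calkin algebras and universal ideal quotients}, preprint, 2026, arXiv:2609.32334.

\bibitem{LW}
R.~J. Loy and G.~A. Willis, \emph{Continuity of derivations on $\mathcal{B}(E)$ for certain Banach spaces $E$}, J. London Math. Soc. (2) \textbf{40} (1989), 327--346.

\bibitem{Mot}
P.~Motakis, \emph{Separable spaces of continuous functions as Calkin algebras}, J. Amer. Math. Soc. \textbf{37} (2024), 1--37.

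\bibitem{Pfi}
H.~Pfitzner, \emph{Weak compactness in the dual of a $C^*$-algebra is determined commutatively}, Math. Ann. \textbf{298} (1994), 349--371.

\bibitem{Pta}
V.~Pt\'ak, \emph{A combinatorial lemma on the existence of convex means and its application to weak compactness}, Proc. Sympos. Pure Math. \textbf{7}, Amer. Math. Soc., 1963, 437--450.

\bibitem{Ros}
H.~P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. \textbf{37} (1970), 13--36.

\bibitem{She}
S.~Shelah, \emph{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. \textbf{18} (1974), 243--256.

\bibitem{Sza}
A.~Szankowski, \emph{Subspaces without the approximation property}, Israel J. Math. \textbf{30} (1978), 123--129.

\bibitem{Tay}
D.~C. Taylor, \emph{A general Phillips theorem for $C^*$-algebras and some applications}, Pacific J. Math. \textbf{40} (1972), 477--488.

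\end{thebibliography}

\end{document}
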